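# All projections of the λ-strongly compact Prikry forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Thei and Weltsch classified the projections of size at most $\lambda$ of the $\lambda$-strongly compact Prikry forcings, assuming that $\kappa$ is $2^\lambda$-strongly compact. We classify the projections of every size: they are the $(\kappa,\lambda^{<\kappa})$-centered, $(\omega,\kappa)$-predistributive forcings. Our hypothesis is the filter extension property at $\lambda^{<\kappa}$, and we show that it is equivalent to the classification. We also characterize the projections for each fixed measure. Finally, if $\lambda^\kappa=\lambda$, we show that every $\lambda$-supercompact Prikry forcing adds $2^\lambda$ mutually generic Cohen subsets of $\kappa$.

## 1. Introduction

Throughout, $\kappa$ is regular and uncountable, $\lambda\ge\kappa$, and
$$I=P_\kappa(\lambda),\qquad \theta=|I|=\lambda^{<\kappa}.$$
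Thus $\theta^{<\kappa}=\theta$. A *fine measure* is a fine $\kappa$-complete ultrafilter $U$ on $I$, and $\mathbb P_U$ is the associated strongly compact Prikry forcing.

We identify a forcing with its Boolean completion $B$ and write $B^+=B\setminus\{0\}$. Filters are proper, and *open* means downward closed in $B^+$.

* $B$ is a **projection** of $\mathbb P$ if $B$ embeds completely into $\mathrm{RO}(\mathbb P)$. Equivalently, there is a $\mathbb P$-name $\dot H$ for a $V$-generic filter on $B$ such that each $b\in B^+$ is forced into $\dot H$ by some condition.
* $B$ is **$(\kappa,\nu)$-centered** if $B^+$ is the union of at most $\nu$ many $\kappa$-complete filters. Every forcing of size at most $\nu$ has this property.
* $B$ is **$(\omega,\kappa)$-predistributive** [BTW], or just *predistributive*, if the following holds. Given $p\in B^+$ and fewer than $\kappa$ dense open sets $D_i$, there are a nonzero $q\le p$ and open sets $E_n$ ($n<\omega$), dense below $q$, such that each $D_i$ contains some $E_n$. Every $\kappa$-distributive forcing has this property.

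### Previous results

The best previous classification is the following.

> **Theorem** (Benhamou–Thei–Weltsch [BTW, Main Theorem 1]). Suppose $\kappa$ is $2^\lambda$-strongly compact. A forcing of cardinality at most $\lambda$ is a projection of $\mathbb P_U$ for some fine measure $U$ if and only if it is predistributive.

That paper also gives a Rudin–Keisler criterion for a fixed $U$, again for forcings of size at most $\lambda$. It shows that, for strongly compact $\kappa$, each predistributive forcing is a projection at some sufficiently high level. It notes that centeredness and predistributivity are necessary, and asks which forcings of size greater than $\lambda$ are projections at level $\lambda$ (Question 6.1).

Earlier, Gitik [G2] and Benhamou–Gitik–Hayut [BGH] absorbed the $\kappa$-distributive forcings of size $\kappa$ into extender-based and tree Prikry forcings. Benhamou and Gitik [BGi] built forcing extensions in which a Prikry forcing on $\kappa$ adds a generic for $\mathrm{Add}(\kappa,\kappa^+)$ or $\mathrm{Add}(\kappa,\kappa^{++})$.

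Most recently, Benhamou and Goldberg [BGo] treated normal measures. Suppose $\lambda>\kappa$ is regular, $\lambda$ is not the successor of a singular of cofinality below $\kappa$, and $\diamondsuit(S^\lambda_{\ge\kappa})$ holds. They show that for every normal $U$, $\mathbb P_U$ adds generics for all ${<}\kappa$-strategically closed forcings of size at most $\lambda$. They also show that for $\lambda=\kappa^+$, some $\kappa$-distributive forcing of size at most $\lambda$ is not a projection for any normal $U$.

### New results

**Theorem A.** The following are equivalent.

1. Every $\kappa$-complete filter on $\theta$ extends to a $\kappa$-complete ultrafilter.
2. A forcing, **of any cardinality**, is a projection of $\mathbb P_U$ for some fine measure $U$ on $P_\kappa(\lambda)$ if and only if it is $(\kappa,\theta)$-centered and predistributive.
3. For every $\kappa$-closed $(\kappa,\theta)$-centered forcing, some $\mathbb P_U$ forces that there is a $V$-generic filter for it.

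If these hold, then any $2^\theta$ many $(\kappa,\theta)$-centered predistributive forcings are projections of a single $\mathbb P_U$. The number $2^\theta$ cannot be increased.

Statement (1) follows from $2^\theta$-strong compactness. For $\lambda=\kappa$ it says that $\kappa$ is $\kappa$-compact. So Theorem A removes the size restriction from the theorem of [BTW] and identifies the exact hypothesis for the resulting classification. By [BGo], "fine" cannot be replaced by "normal" in (2).

Under the original hypothesis, even when $\theta>\lambda$, we obtain the following.

**Theorem B.** Suppose $\kappa$ is $2^\lambda$-strongly compact. Then every $(\kappa,\lambda)$-centered predistributive forcing is a projection of some $\mathbb P_U$. Moreover, there is **one** fine measure $U$ such that all predistributive forcings of size at most $\lambda$ are projections of $\mathbb P_U$.

Both theorems rest on a criterion for a fixed measure, which needs no further large cardinal assumption. A *point* of $B$ is a $\kappa$-complete ultrafilter on $B$. A set $X$ of points is *dense* if $\bigcup X=B^+$. Given $X$, put
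$$[D]=\{y\in X: y\cap D\neq\emptyset\}\quad(D\subseteq B^+),\qquad [b]=\{y\in X:b\in y\}.$$
An ultrafilter $W$ on $X$ *converges to* $x$ if $[b]\in W$ for all $b\in x$.

**Theorem C.** Let $U$ be a fine measure. Then $B$ is a projection of $\mathbb P_U$ if and only if there are a dense set $X$ of at most $\theta$ points and ultrafilters $W^x_n$ on $X$ ($x\in X$, $n<\omega$) such that:

* (i) each $W_n^x$ has the form $g_*(U^k)$ for some $1\le k<\omega$ and $g:I^k\to X$;
* (ii) $W_n^x$ converges to $x$;
* (iii) for each $x\in X$ and each dense open $D$, we have $[D]\in W^x_n$ for all but finitely many $n$.

Theorems A and C answer Question 6.1 of [BTW]. The method also reaches forcings of size greater than $\lambda$ for normal measures.

**Theorem D.** Suppose $\kappa\le\delta=\delta^{<\delta}$ and $\lambda^\delta=\lambda$. For **every normal** fine measure $U$ on $P_\kappa(\lambda)$, the forcing $\mathrm{Add}(\delta,\mu)$ is a projection of $\mathbb P_U$ if and only if $\mu\le 2^\lambda$.

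In Section 7 we also answer Question 6.2 of [BTW] and correct two non-projection claims made there.

The approach of [BTW] generates a generic filter from a decreasing $\omega$-sequence of conditions. We instead obtain it as the limit of an $\omega$-sequence of ground model filters. For non-distributive forcings, the key step is the uniform bound in Lemma 4.1.

## 2. Preliminaries

For $a,a'\in I$, write $a\prec a'$ if $a\subseteq a'$ and $|a|<|a'\cap\kappa|$. Let $S$ be the tree of finite $\prec$-increasing sequences.

A condition of $\mathbb P_U$ is a pair $(s,T)$, where $T\subseteq S$ is a tree, $s\in T$ is comparable with every node of $T$, and $T$ is *$U$-branching* above $s$. The last requirement means that $\{a:t^\frown a\in T\}\in U$ whenever $s\sqsubseteq t\in T$. Conditions are ordered by inclusion of trees. We write $T_t$ for the set of nodes of $T$ comparable with $t$.

Every $s\in S$ is the stem of a condition. A generic filter gives a $\prec$-increasing sequence $\langle a_n:n<\omega\rangle$ with union $\lambda$, which is a branch through each of its trees.

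We use the following standard facts (see [G1] and [BTW, §2.3]). Here $U^k$ is the Fubini power.

* **(P1)** Fewer than $\kappa$ conditions with stem $s$ have a common extension with stem $s$.
* **(P2)** Given a condition and a sentence, some extension with the same stem decides the sentence.
* **(P3)** For each dense open $D\subseteq\mathbb P_U$ and each $s\in S$, there are a condition $(s,T)$ and $n<\omega$ such that $(t,T_t)\in D$ for all $t\in T$ of length at least $|s|+n$.
* **(P4)** A subset of $I^k$ belongs to $U^k$ if and only if it contains the top level of a tree in $I^{\le k}$ that is $U$-branching at all its nodes of length less than $k$.

An open $D\subseteq B^+$ is dense below $c$ exactly when $c\le\bigvee D$. The intersection of an empty family of open sets is taken to be $B^+$.

**Lemma 2.1.** Let $B$ be $(\kappa,\nu)$-centered, with $\nu$ infinite. Then antichains of $B$ have size at most $\nu$, and $|B|\le2^\nu$. Moreover, there is a family $\mathcal D$ of at most $2^\nu$ dense open sets such that every dense open set contains a member of $\mathcal D$.

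*Proof.* Write $B^+=\bigcup_{\alpha<\nu}F_\alpha$ with each $F_\alpha$ a filter. Each $F_\alpha$ contains at most one member of an antichain. If $b\not\le c$, a filter containing $b\wedge\neg c$ contains $b$ and omits $c$. Hence $b\mapsto\{\alpha:b\in F_\alpha\}$ is injective. Let $\mathcal D$ consist of the downward closures of the maximal antichains. There are at most $(2^\nu)^\nu=2^\nu$ of them. ∎

## 3. Generic filters as limits

Fix a fine measure $U$. A *block system* consists of sets $R_n\subseteq I^{<\omega}$ and integers $k_r\ge1$, for $r\in R=\bigcup_nR_n$, such that
$$R_0=I^1,\qquad R_{n+1}=\{r^\frown t:r\in R_n,\ t\in I^{k_r}\}.$$
Every infinite sequence from $I$, in any extension of $V$, has exactly one initial segment in each $R_n$. The lengths of these segments strictly increase.

For $s\in R_m$ and $n\ge m$, define an ultrafilter $\mu_{s,n}$ on $R_n$. Let $\mu_{s,m}$ be principal at $s$, and put
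$$A\in\mu_{s,n+1}\iff\big\{r\in R_n:\{t\in I^{k_r}:r^\frown t\in A\}\in U^{k_r}\big\}\in\mu_{s,n}.$$
These ultrafilters are $\kappa$-complete and concentrate on extensions of $s$. By (P4) and induction on $n$,
$$T\cap R_n\in\mu_{s,n}\quad\text{for every condition }(s,T).\tag{3.1}$$

**Lemma 3.1.** Suppose a block system and filters $x_r$ on $B$ ($r\in R$) satisfy the following.

* **(L1)** $\bigcup_{r\in R_0}x_r=B^+$.
* **(L2)** If $b\in x_r$, then $b\in x_{r^\frown t}$ for $U^{k_r}$-almost all $t$.
* **(L3)** For each dense open $D$ and each $s\in R_m$, there is $n\ge m$ such that $x_r\cap D\ne\emptyset$ for $\mu_{s,n}$-almost all $r$.

Then $B$ is a projection of $\mathbb P_U$.

*Proof.* Let $r_n$ be the initial segment of the Prikry sequence that lies in $R_n$. Let $\dot H$ name the filter
$$H=\{b\in B: b\in x_{r_n}\text{ for all but finitely many }n\}.$$

*Claim.* If $(r,T)$ is a condition, $r\in R$ and $b\in x_r$, then some extension of $(r,T)$ forces $b\in\dot H$.

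For each $r'\in R$ with $b\in x_{r'}$, use (L2) and (P4) to choose a $U$-branching tree $T^{r'}\subseteq I^{\le k_{r'}}$ whose top nodes $t$ all satisfy $b\in x_{r'^\frown t}$. Attach $T^r$ above $r$. Above each resulting top node $r'$ attach $T^{r'}$, and continue for $\omega$ steps. The resulting tree $T^*$ is $U$-branching above $r$, and $b\in x_{r'}$ for every $r'\in T^*\cap R$ extending $r$. So $(r,T\cap T^*)$ forces $b\in\dot H$. This proves the claim.

Every member of $R_0$ is a stem. By (L1) and the claim, each $b\in B^+$ is forced into $\dot H$ by some condition.

For genericity, let $D$ be dense open and let $(s,T)$ be a condition. Extending the stem along a branch of $T$, we may assume $s\in R_m$ for some $m$. By (L3) and (3.1), there is $r\in T\cap R$ extending $s$ and some $b\in x_r\cap D$. By the claim, an extension of $(r,T_r)$ forces $b\in\dot H$. ∎

## 4. Proof of Theorem C

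### Necessity

Let $\dot H$ witness that $B$ is a projection of $\mathbb P_U$. For $s\in S$, put
$$x_s=\{b\in B:\text{some condition with stem $s$ forces }b\in\dot H\}.$$
A generic filter is closed under infima of its ground model subsets. So $x_s$ is a point, by (P1) and (P2). The set $X=\{x_s:s\in S\}$ is dense and has size at most $\theta$.

For $x\in X$, choose $s$ with $x=x_s$. Let $W_n^x$ be the image of $U^{n+1}$ under the map $t\mapsto x_{s^\frown t}$, which is defined almost everywhere. Then (i) holds.

If $(s,T)$ forces $b\in\dot H$, then $b\in x_t$ for all $t\in T$ extending $s$. By (P4), this gives (ii).

For (iii), apply (P3) and (P4) to the dense open set of conditions that force some particular member of $D$ into $\dot H$.

### Sufficiency

Fix $X$ and ultrafilters $W^x_n$ satisfying (i)–(iii). Each $W_n^x$ is $\kappa$-complete by (i). Define
$$\mathcal G^x_n=\{D\subseteq B^+: D\text{ is open and }[D]\in W^x_m\text{ for all }m\ge n\}.$$
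These families increase with $n$ and are closed under open supersets. They have two further properties.

**(G1)** $\mathcal G_n^x$ is closed under intersections of fewer than $\kappa$ sets.

Indeed, points are $\kappa$-complete, so $[\bigcap_iD_i]=\bigcap_i[D_i]$ for fewer than $\kappa$ open sets $D_i$.

**(G2)** For open $D$, we have $D\in\bigcup_n\mathcal G_n^x$ if and only if $\bigvee D\in x$.

To see this, let $b=\bigvee D$. If $b\notin x$, then $[\neg b]$ belongs to every $W_m^x$ and is disjoint from $[D]$. So $D$ lies in no $\mathcal G^x_n$. If $b\in x$, consider the dense open set $D'=D\cup\{c\in B^+:c\le\neg b\}$. We have $[D']\cap[b]\subseteq[D]$, so (ii) and (iii) put $D$ in some $\mathcal G_n^x$.

**Lemma 4.1 (uniform bound).** Let $Z$ be a countably complete ultrafilter on $X$ converging to $x\in X$, and let $n<\omega$. There is $e<\omega$ such that
$$\{y\in X:D\in\mathcal G^y_e\}\in Z\qquad\text{for every }D\in\mathcal G_n^x.$$

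*Proof.* Suppose not. For each $e$, choose $D_e\in\mathcal G^x_n$ such that $D_e\notin\mathcal G_e^y$ for $Z$-almost all $y$. Let $D=\bigcap_eD_e$ and $b=\bigvee D$.

By (G1) and (G2), $b\in x$, so $[b]\in Z$. By countable completeness, there is $y\in[b]$ with $D_e\notin\mathcal G_e^y$ for all $e$. But (G2) at $y$ gives an $e$ with $D\in\mathcal G_e^y$. Then $D_e\in\mathcal G_e^y$, a contradiction. ∎

We now build a block system and points $x_r\in X$ satisfying (L1)–(L3). Since $|X|\le|I|$, we may let $r\mapsto x_r$ map $R_0$ onto $X$. This gives (L1).

Suppose $R_0,\dots,R_n$ and their labels are defined, and (L2) holds on $R_m$ for all $m<n$. For $s\in R_m$ with $m\le n$, the ultrafilter $\mu_{s,n}$ is already determined. Let $Z_{s,n}$ be its image under $r\mapsto x_r$. By repeated use of (L2), $Z_{s,n}$ converges to $x_s$. Let $e(s,n)$ be given by Lemma 4.1 for $Z_{s,n}$, $x_s$ and $n$.

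For $r\in R_n$, put
$$e_r=\max\{e(s,n):s\sqsubseteq r,\ s\in R_0\cup\dots\cup R_n\}.$$
This is a maximum of $n+1$ numbers. By (i), choose $k_r$ and $g_r:I^{k_r}\to X$ with
$$(g_r)_*(U^{k_r})=W^{x_r}_{e_r}.$$
Set $x_{r^\frown t}=g_r(t)$. By (ii), (L2) holds at $r$. This completes the recursion.

To verify (L3), let $s\in R_m$ and let $D$ be dense open. Choose $n\ge m$ with $D\in\mathcal G_n^{x_s}$. For $\mu_{s,n}$-almost all $r$, we have $D\in\mathcal G^{x_r}_{e(s,n)}$ and $e_r\ge e(s,n)$, and hence $[D]\in W^{x_r}_{e_r}$. For each such $r$, the point $x_{r^\frown t}$ meets $D$ for $U^{k_r}$-almost all $t$. So $x_{r'}$ meets $D$ for $\mu_{s,n+1}$-almost all $r'$.

Lemma 3.1 now completes the proof of Theorem C. ∎

We recover the necessary conditions noted in [BTW].

**Corollary 4.2.** Every projection $B$ of $\mathbb P_U$ is $(\kappa,\theta)$-centered and predistributive.

*Proof.* The set $X$ of Theorem C witnesses centeredness. Given $p\in B^+$ and fewer than $\kappa$ dense open sets $D_i$, choose $x\in X$ containing $p$. Put $E_n=\bigcap\{D_i:D_i\in\mathcal G_n^x\}$. Each $D_i$ contains some $E_n$. By (G1) and (G2), the element $q=p\wedge\bigwedge_n\bigvee E_n$ belongs to $x$. So $q\neq0$, and every $E_n$ is dense below $q$. ∎

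## 5. Constructing the measure

A family of sets has the *$\kappa$-intersection property* if any fewer than $\kappa$ of its members have a common element. In this section, fix a cardinal $\nu$ with $\lambda\le\nu\le\theta$ and assume:

> **(E$_\nu$)** Every family of at most $2^\nu$ subsets of $\theta$ with the $\kappa$-intersection property is contained in a $\kappa$-complete ultrafilter.

Statement (1) of Theorem A is (E$_\theta$). Applying (E$_\nu$) to the sets $\kappa\setminus\alpha$, for $\alpha<\kappa$, shows that $\kappa$ is measurable, hence inaccessible.

**Theorem 5.1.** Under (E$_\nu$), any family of at most $2^\nu$ many $(\kappa,\nu)$-centered predistributive forcings consists of projections of a single $\mathbb P_U$.

### Independent functions

**Lemma 5.2** (Engelking–Karłowicz [EK]). If $\delta$ is infinite and $\theta^{<\delta}=\theta$, there are functions $f_i:\theta\to\theta$ ($i<2^\theta$) with the following property. For every partial function $p$ from $2^\theta$ to $\theta$ of size less than $\delta$, some $\xi<\theta$ satisfies $f_i(\xi)=p(i)$ for all $i\in\operatorname{dom}p$.

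*Proof.* There are $\theta$ pairs $(z,F)$ with $z\in[\theta]^{<\delta}$ and $F$ a partial function from $P(z)$ to $\theta$ of size less than $\delta$. For $A\subseteq\theta$, let $f_A(z,F)=F(A\cap z)$ if this is defined, and $0$ otherwise. Fewer than $\delta$ distinct subsets of $\theta$ have distinct traces on some such $z$, so any prescribed values are attained. ∎

Fix such functions for $\delta=\kappa$. The next two lemmas are forms of Hayut's compactness theorem [H] and of the gluing of measures in [G2, HP]. We prove the versions we need.

**Lemma 5.3.** Let $|J|\le2^\nu$, and let $h_u:u\to\omega$ be given for each $u\in[J]^{<\kappa}$. Then there is $h:J\to\omega$ such that, for every $u\in[J]^{<\kappa}$, some $v\in[J]^{<\kappa}$ satisfies $v\supseteq u$ and $h{\restriction}u=h_v{\restriction}u$.

*Proof.* Assume $J\subseteq2^\theta$. Put
$$Y_u=\{\xi<\theta:\exists v\in[J]^{<\kappa}\ (v\supseteq u\text{ and }f_i(\xi)=h_v(i)\text{ for all }i\in u)\}.$$
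These sets are nonempty by Lemma 5.2, and they decrease as $u$ grows. There are at most $(2^\nu)^{<\kappa}=2^\nu$ of them. So they all belong to some $\kappa$-complete ultrafilter $W$.

On $Y_{\{i\}}$ the function $f_i$ takes values in $\omega$. It therefore has a constant value $h(i)$ on a set in $W$. Given $u$, $\kappa$-completeness gives $\xi\in Y_u$ with $f_i(\xi)=h(i)$ for all $i\in u$. Any $v$ witnessing $\xi\in Y_u$ is as required. ∎

**Lemma 5.4.** Let $|J|\le2^\nu$. For $i\in J$, let $X_i$ be a nonempty set of size at most $\theta$. Let $\mathcal F_i$ be a family of at most $2^\nu$ subsets of $X_i$ with the $\kappa$-intersection property. Then there are a fine measure $U$ and maps $g_i:I\to X_i$ with $\mathcal F_i\subseteq(g_i)_*U$ for all $i\in J$.

*Proof.* Each $a\in I$ has $\theta$ supersets in $I$. By a recursion of length $\theta$, choose pairwise distinct sets $c(a,\xi)\in I$ with $c(a,\xi)\supseteq a$, for $(a,\xi)\in I\times\theta$. Choose $\rho:I\to\theta$ with $\rho(c(a,\xi))=\xi$.

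Assume $J\subseteq2^\theta$. Fix surjections $\pi_i:\theta\to X_i$ and put $g_i=\pi_i\circ f_i\circ\rho$. Consider the following family of at most $2^\nu$ subsets of $I$:
$$\{a\in I:\alpha\in a\}\quad(\alpha<\lambda),\qquad g_i^{-1}[Y]\quad(i\in J,\ Y\in\mathcal F_i).$$

Take fewer than $\kappa$ of these sets. For each index $i$ involved, choose $y_i$ in all the relevant sets $Y\in\mathcal F_i$. By Lemma 5.2, there is $\xi$ with $\pi_i(f_i(\xi))=y_i$ for all these $i$. If $a$ is the set of ordinals $\alpha$ involved, then $c(a,\xi)$ lies in all the chosen sets.

So the family has the $\kappa$-intersection property. Since $|I|=\theta$, (E$_\nu$) gives the required $U$. ∎

### Points and dense open sets

**Lemma 5.5.** Suppose $\kappa$ is inaccessible and $B$ is predistributive. For each $u\in[B]^{<\kappa}$, the conditions deciding every member of $u$ are dense. In particular, $B$ adds no bounded subsets of $\kappa$.

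*Proof.* Suppose no nonzero element below $p\in B^+$ decides every member of $u$. For $z\subseteq u$, let $D_z$ consist of the $q\in B^+$ such that

* $q\le\neg p$, or
* $q\le\neg b$ for some $b\in z$, or
* $q\le b$ for some $b\in u\setminus z$.

By assumption, $p\wedge\bigwedge_{b\in z}b\wedge\bigwedge_{b\in u\setminus z}\neg b=0$. So $D_z$ is dense open.

There are $2^{|u|}<\kappa$ sets $D_z$. Take $q\le p$ and $E_n$ as in the definition of predistributivity, and choose $q\ge q_0\ge q_1\ge\cdots$ with $q_n\in E_n$. This sequence meets every $D_z$. But it does not meet $D_z$ for $z=\{b\in u:\exists n\ q_n\le b\}$, a contradiction. ∎

For the next two lemmas, let $B$ be $(\kappa,\nu)$-centered and predistributive, and let $\mathcal D$ be as in Lemma 2.1.

**Lemma 5.6.** Every $\kappa$-complete filter $F$ on $B$ extends to a point. Hence $B$ has a dense set of at most $\nu$ points.

*Proof.* For $u\in[B]^{<\kappa}$, use Lemma 5.5 to choose a nonzero $c_u\le\bigwedge(u\cap F)$ deciding every member of $u$. For $b\in u$, put $h_u(b)=1$ if $c_u\le b$, and $h_u(b)=0$ otherwise. Since $|B|\le2^\nu$, Lemma 5.3 gives $h:B\to\omega$. Let $x=h^{-1}\{1\}$.

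For every $u\in[B]^{<\kappa}$, there is then a nonzero $c\le\bigwedge(u\cap F)$ which decides every member of $u$ and satisfies
$$x\cap u=\{b\in u:c\le b\}.$$
Applying this to finite sets shows that $x$ is an ultrafilter extending $F$. Applying it to $u\cup\{\bigwedge u\}$, for $u\in[x]^{<\kappa}$, shows that $x$ is $\kappa$-complete. ∎

**Lemma 5.7.** For each point $x$ there is $h_x:\mathcal D\to\omega$ with the following property. If $u\in[\mathcal D]^{<\kappa}$ and $h_x$ is bounded on $u$, then $\bigvee\big(\bigcap u\big)\in x$.

*Proof.* Fix $u\in[\mathcal D]^{<\kappa}$. For $g:u\to\omega$, put
$$c_g=\bigwedge_{n<\omega}\ \bigvee\Big(\bigcap\{D\in u:g(D)\le n\}\Big).$$

We claim that $\bigvee_gc_g=1$. Given $p\in B^+$, take $q\le p$ and $E_n$ from predistributivity, applied to $u$. Choose $g$ with $E_{g(D)}\subseteq D$ for all $D\in u$. The set $\bigcap\{D\in u:g(D)\le n\}$ contains $E_0\cap\dots\cap E_n$, which is dense below $q$. Thus $q\le c_g$, proving the claim.

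There are fewer than $\kappa$ functions $g$, and $x$ is a $\kappa$-complete ultrafilter. So we can choose $h_u:u\to\omega$ with $c_{h_u}\in x$. Let $h_x$ be obtained from these functions by Lemma 5.3.

Suppose $h_x\le n$ on $u$. Choose $v\supseteq u$ with $h_v{\restriction}u=h_x{\restriction}u$. Then $\bigcap u\supseteq\bigcap\{D\in v:h_v(D)\le n\}$, so $\bigvee(\bigcap u)\ge c_{h_v}\in x$. ∎

*Proof of Theorem 5.1.* For each $B$ in the family, fix $\mathcal D$, a dense set $X$ of at most $\nu$ points, and the functions $h_x$ for $x\in X$. Define
$$\mathcal F_{B,x,n}=\{[b]:b\in x\}\cup\{[D]:D\in\mathcal D,\ h_x(D)\le n\}.$$

This family has the $\kappa$-intersection property. Indeed, take fewer than $\kappa$ members. Let $b\in x$ be the meet of the elements of $x$ involved, and let $u$ be the set of members of $\mathcal D$ involved. By Lemma 5.7, $b\wedge\bigvee(\bigcap u)\in x$. So there is a nonzero $c\le b$ in $\bigcap u$. Any $y\in X$ containing $c$ lies in all the chosen sets.

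There are at most $2^\nu$ triples $(B,x,n)$, and each $\mathcal F_{B,x,n}$ has size at most $2^\nu$. Lemma 5.4 gives one fine measure $U$ and, for each triple, an image $W^x_n$ of $U$ containing $\mathcal F_{B,x,n}$.

Conditions (i) and (ii) of Theorem C are immediate. For (iii), any dense open $D'$ contains some $D\in\mathcal D$, and then $[D']\in W_n^x$ for all $n\ge h_x(D)$. So every $B$ in the family is a projection of $\mathbb P_U$. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* Strong compactness at $2^\lambda$ implies (E$_\lambda$). Indeed, suppose $\{A_i:i<2^\lambda\}$ has the $\kappa$-intersection property. Choose $\xi_u\in\bigcap_{i\in u}A_i$ for $u\in P_\kappa(2^\lambda)$, and take the image of a fine $\kappa$-complete ultrafilter under $u\mapsto\xi_u$.

Now apply Theorem 5.1 with $\nu=\lambda$. For the second assertion, note that there are at most $2^\lambda$ posets of size at most $\lambda$, up to isomorphism. ∎

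*Proof of Theorem A.* Theorem 5.1 with $\nu=\theta$, together with Corollary 4.2, gives (1)⇒(2) and the assertion about $2^\theta$ forcings. Since $\kappa$-closed forcings are predistributive, (2)⇒(3).

**(3)⇒(1).** Let $F$ be a $\kappa$-complete filter on $\theta$. Let $\mathbb M_F$ be the generalized Mathias forcing. Its conditions are pairs $(\sigma,A)$ with $\sigma\in{}^{<\kappa}\theta$ and $A\in F$. We put $(\tau,A')\le(\sigma,A)$ if $\tau$ extends $\sigma$, $A'\subseteq A$, and $\tau(\alpha)\in A$ for all $\alpha\in\operatorname{dom}\tau\setminus\operatorname{dom}\sigma$.

This forcing is $\kappa$-closed. Grouping conditions by their first coordinate shows that it is $(\kappa,\theta)$-centered. A generic filter yields a function $g:\kappa\to\theta$ such that each $A\in F$ contains $g(\alpha)$ for all sufficiently large $\alpha<\kappa$.

By (3), there are $U$ and a $\mathbb P_U$-name $\dot g$ for such a function. The ordinals $\sup(a_n\cap\kappa)$ along the Prikry sequence are nondecreasing and cofinal in $\kappa$. Let $\dot\eta_n$ name $g(\sup(a_n\cap\kappa))$. Then
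$$\Vdash\ \dot\eta_n\in A\text{ for all but finitely many }n\qquad(A\in F).\tag{6.1}$$

For a name $\dot\eta$ for an element of $\theta$, put
$$N(\dot\eta)=\{A\subseteq\theta:\text{some condition with empty stem forces }\dot\eta\in A\}.$$
By (P1) and (P2), this is a $\kappa$-complete ultrafilter.

We claim that $F\subseteq N(\dot\eta_n)$ for some $n$. Otherwise, choose $A_n\in F\setminus N(\dot\eta_n)$ for each $n$, and let $A=\bigcap_nA_n\in F$. By (P1) and (P2), a single condition forces $\dot\eta_n\notin A$ for all $n$. This contradicts (6.1). So (1) holds.

**Sharpness of $2^\theta$.** Fix $U$. Suppose $F$ is a $\kappa$-complete ultrafilter on $\theta$ and $\mathbb M_F$ is a projection of $\mathbb P_U$. The preceding argument gives $F=N(\dot\eta)$ for some name $\dot\eta$.

The ultrafilter $N(\dot\eta)$ is determined by the function $\xi\mapsto[\![\dot\eta=\xi]\!]$ from $\theta$ to $\mathrm{RO}(\mathbb P_U)$. By Corollary 4.2 and Lemma 2.1, there are at most $(2^\theta)^\theta=2^\theta$ such functions. So each $\mathbb P_U$ projects onto $\mathbb M_F$ for at most $2^\theta$ ultrafilters $F$.

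On the other hand, (1) gives $2^{2^\theta}$ many $\kappa$-complete ultrafilters on $\theta$. For each $\varepsilon:2^\theta\to2$, extend the family $\{f_i^{-1}\{\varepsilon(i)\}:i<2^\theta\}$. For any $(2^\theta)^+$ of these ultrafilters, no single $\mathbb P_U$ projects onto all the corresponding forcings $\mathbb M_F$. ∎

## 7. Consequences, and normal measures

### A description by cofinalities

At the first levels, the classification can be stated without mentioning predistributivity.

**Corollary 7.1.** Assume (1) of Theorem A and $\theta<\kappa^{+\omega_1}$. Then $B$ is a projection of some $\mathbb P_U$ if and only if:

* (a) $B$ is $(\kappa,\theta)$-centered;
* (b) $B$ adds no bounded subsets of $\kappa$;
* (c) $B$ forces that every $V$-regular cardinal in $[\kappa,\theta]$ has cofinality $\omega$ or at least $\kappa$.

In particular, let $\kappa$ be $\kappa$-compact and $\lambda=\kappa$. The projections are then exactly the $(\kappa,\kappa)$-centered forcings that add no bounded subsets of $\kappa$ and force $\operatorname{cf}\kappa\in\{\omega,\kappa\}$.

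*Proof.* The argument uses the idea of Goldberg's reformulation of predistributivity in [BTW, §4].

Let $B$ be a projection. Corollary 4.2 and Lemma 5.5 give (a) and (b). Suppose $p$ forces that $\dot f:\gamma\to\delta$ is cofinal, where $\gamma<\kappa\le\delta$ and $\delta$ is regular in $V$. Let $D_i$ consist of the conditions that decide $\dot f(i)$ or are incompatible with $p$. Take $q\le p$ and $E_n$ from predistributivity, and put $z_n=\{i:E_n\subseteq D_i\}$. Then $q$ forces that each $\dot f{\restriction}z_n$ lies in $V$, and so is bounded in $\delta$. Hence $q$ forces $\operatorname{cf}\delta=\omega$. This proves (c).

Conversely, assume (a)–(c) and work in a generic extension by $B$. Fix $\gamma<\kappa$. We show by induction on $\alpha\le\theta$ that every partial function from $\gamma$ to $\alpha$ is a countable union of ground model functions.

* If $\alpha<\kappa$, use (b).
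* If $\alpha$ is not a cardinal of $V$, use a ground model bijection with $|\alpha|^V$.
* Otherwise, since $\theta<\kappa^{+\omega_1}$, $\alpha$ is regular or of cofinality $\omega$ in $V$. By (c), it now has cofinality $\omega$ or at least $\kappa$. So the function is a countable union of functions bounded in $\alpha$, and the induction hypothesis applies.

By (b), the sequence of domains of the countably many pieces lies in $V$.

Now let $p\in B^+$ and dense open sets $D_i$ ($i<\gamma$) be given. Choose maximal antichains $A_i\subseteq D_i$, each enumerated in length at most $\theta$. Let $\dot f(i)$ name the index of the member of $A_i$ in the generic filter.

By the induction above, there are a nonzero $q\le p$ and sets $z_n$ covering $\gamma$ such that $q$ forces $\dot f{\restriction}z_n\in V$ for all $n$. Let $E_n$ be the set of conditions below $q$ deciding $\dot f{\restriction}z_n$. It is dense below $q$, and $E_n\subseteq D_i$ for $i\in z_n$. So $B$ is predistributive, and Theorem A applies. ∎

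### Cohen forcing

**Corollary 7.2.** Assume (1) of Theorem A. Let $\delta\ge\kappa$ be regular with $\theta^{<\delta}=\theta$, for example $\delta=\kappa$. Then $\mathrm{Add}(\delta,\mu)$ is a projection of some $\mathbb P_U$ if and only if $\mu\le2^\theta$.

*Proof.* The forcing is $\kappa$-closed. If $\mu\le2^\theta$, Lemma 5.2 gives $\theta$ total functions $\delta\times\mu\to2$ such that every condition is contained in one of them. So the forcing is $(\kappa,\theta)$-centered. If $\mu>2^\theta$, it is not, by Lemma 2.1. Apply Theorem A. ∎

Take $\lambda=\kappa^+$. The forcing $\mathrm{Add}(\kappa,\kappa^{++})$ has no dense subset of size $\kappa^+$ and preserves all cofinalities. Question 6.2 of [BTW] asks whether a projection with no dense subset of size $\kappa^+$ must singularize $\kappa^+$. The answer is therefore no.

**Remark 7.3 (a correction).** The end of [BTW, §5] states that, for $\lambda=\kappa^+$, no $\mathbb P_U$ adds a generic for $\mathrm{Add}(\kappa,\kappa^{++})$ or for $\mathrm{Add}(\kappa^+,\kappa^{++})$. Under its hypothesis, Corollary 7.2 refutes the first statement, and also the second when $2^\kappa=\kappa^+$.

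The argument there finds $\kappa^{++}$ coordinates decided by conditions with a common stem. It then concludes that the generic agrees with a ground model function on these coordinates. But the trees vary with the coordinate, and (P1) only allows fewer than $\kappa$ of them to be intersected. At $\lambda=\kappa$ the same argument would contradict [BGi]. Our results do not conflict with the statements there about $\mathrm{Add}(\kappa^{++},1)$ and fresh subsets of $\kappa^{++}$.

### Proof of Theorem D

Here $\theta=\lambda$. The necessity of $\mu\le2^\lambda$ follows from Corollary 4.2 and Lemma 2.1. For sufficiency it is enough to treat $\mu=2^\lambda$.

Present $\mathrm{Add}(\delta,2^\lambda)$ as the poset $\mathbb Q$ of partial functions from $P(\lambda)$ to $2$ of size less than $\delta$. Let $Y$ be the set of functions $y:P(\lambda)\to2$ of the form
$$y(A)=F(A\cap z),\qquad z\in[\lambda]^{<\delta},\quad F:P(z)\to2.$$
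Since $|P(z)|\le\delta$ and $\lambda^\delta=\lambda$, we have $|Y|\le\lambda$. Every condition is contained in a member of $Y$, as in Lemma 5.2.

Let $j:V\to M$ be the ultrapower by $U$. By normality, $M$ is closed under $\lambda$-sequences and $j(\kappa)>\lambda$.

**Claim.** For every $x\in Y$ there is $y\in j(Y)$ such that:

* (α) $j(q)\subseteq y$ whenever $q\in\mathbb Q$ and $q\subseteq x$;
* (β) $y$ extends a member of $j(D)$ for every dense open $D\subseteq\mathbb Q$.

*Proof of the claim.* Let $\mathbb C$ be the poset of partial functions from $\delta$ to $2$ of size less than $\delta$. The set
$$K=[\lambda]^{\le\delta}\ \cup\ {}^\delta([\lambda]^{\le\delta})\ \cup\ P(\mathbb C)$$
is contained in $M$ and has size $\lambda$. Hence $j{\restriction}K\in M$. In particular,
$$L=\bigcup\{j(w):w\in[\lambda]^{\le\delta}\}\in M.$$

Let $\mathcal E$ be the set of injections $e:\delta\to P(\lambda)$. It belongs to $M$. Its size there is $(2^\lambda)^M$, which is less than $j(\kappa)$ because $j(\kappa)$ is inaccessible in $M$. For $e\in\mathcal E$, define
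$$e^*(\xi)=j(e)(\xi)\cap L\qquad(\xi<j(\delta)).$$

For $w\in[\lambda]^{\le\delta}$, let $e_w\in K$ be the function $\alpha\mapsto e(\alpha)\cap w$. Then
$$e^*(\xi)=\bigcup_w j(e_w)(\xi).$$
So the whole map $e\mapsto e^*$ belongs to $M$, being definable there from $j{\restriction}K$. Each $e^*$ is injective: some $e_w$ is injective, and $j(e_w)(\xi)=e^*(\xi)\cap j(w)$.

In $M$, let $\mathbb Q^*$ be the poset of partial functions from $P(L)$ to $2$ of size less than $j(\delta)$. Let $\eta=\sup j[\delta]$. Then $\eta<j(\delta)$, since $j{\restriction}\delta\in M$ and $j(\delta)>\delta$ is regular in $M$. Hence
$$p_0=j(x){\restriction}\{e^*(\xi):e\in\mathcal E,\ \xi<\eta\}$$
belongs to $\mathbb Q^*$.

For $e\in\mathcal E$ and dense open $d\subseteq\mathbb C$, the set
$$\{p\in\mathbb Q^*:p\circ e^*\in j(d)\}$$
is dense open in $\mathbb Q^*$, because $e^*$ is injective. The family of these sets belongs to $M$ and has size less than $j(\kappa)$ there. Since $\mathbb Q^*$ is $j(\kappa)$-closed in $M$, some $p\supseteq p_0$ lies in all of them.

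In $M$, choose $z\subseteq L$ of size less than $j(\delta)$ on which the members of $\operatorname{dom}p$ have distinct traces. Choose $F:P(z)\to2$ with $F(A\cap z)=p(A)$ for $A\in\operatorname{dom}p$. Define $y(A)=F(A\cap z)$ for $A\in j(P(\lambda))$. Then $y\in j(Y)$, and
$$y(j(e)(\xi))=p(e^*(\xi))\quad\text{whenever }e^*(\xi)\in\operatorname{dom}p.\tag{7.1}$$

For (α), note that $x(A)$ depends only on the trace of $A$ on a fixed set of size less than $\delta$. So $j(x)(A)=j(x)(A\cap L)$ for all $A\in j(P(\lambda))$. By (7.1) and the choice of $p_0$, the functions $y$ and $j(x)$ agree at $j(e)(\xi)$ for all $e\in\mathcal E$ and $\xi<\eta$.

Given a condition $q\subseteq x$, choose $e$ and $\beta<\delta$ with $\operatorname{dom}q\subseteq e[\beta]$. Then $j(q)\subseteq j(x)$, $\operatorname{dom}j(q)\subseteq j(e)[j(\beta)]$, and $j(\beta)<\eta$. Hence $j(q)\subseteq y$.

For (β), take a maximal antichain contained in $D$. Since $\mathbb Q$ is $\delta^+$-c.c., the domains of its members lie in the range of a single $e\in\mathcal E$. Hence $d=\{c\in\mathbb C:c\circ e^{-1}\in D\}$ is dense open. We have $p\circ e^*\in j(d)$, so
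$$(p\circ e^*)\circ j(e)^{-1}\in j(D).$$
By (7.1), this condition is contained in $y$. The claim is proved.

For each $x\in Y$, let $g_x:I\to Y$ represent a $y$ given by the claim. Use the block system with all $k_r=1$. Let $r\mapsto y_r$ map $R_0$ onto $Y$, and recursively put $y_{r^\frown a}=g_{y_r}(a)$. Let $x_r$ be the filter on $\mathrm{RO}(\mathbb Q)$ generated by the conditions contained in $y_r$.

Then (L1) holds because every condition is contained in a member of $Y$. By Łoś's theorem, (α) gives (L2), and (β) gives (L3) with $n=m+1$. Lemma 3.1 finishes the proof. ∎

For example, if $2^\kappa=\kappa^+$, then every $\kappa^+$-supercompact Prikry forcing projects onto $\mathrm{Add}(\kappa,\kappa^{++})$.
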